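\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}

\title{A short proof of the persistence--extinction dichotomy\\ for the road-field model in a periodic medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Affili proved that a Fisher-KPP population in a periodic half-plane bordered by a line of fast diffusion persists when a generalised principal eigenvalue is negative, and dies out uniformly otherwise. We give a short proof of the full theorem, including the critical case and the uniqueness and periodicity of the steady state. The proof rests on one algebraic identity for the energy of the system, combined with a logarithmic cutoff. It needs no eigenfunction of the coupled system, no Harnack inequality, no sliding and no generalised subsolutions. The same identity shows that the road does not change the survival threshold.
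\end{abstract}

\section{Setting and main results}

This paper concerns the leading result of the thesis \cite{thesis}, Theorem 1.1 there, and its companion Theorem 1.2; both also appear in \cite{affili}. They decide when a population survives in a periodic environment crossed by a road. The other two parts of the thesis treat unrelated equations and are not discussed here.

\subsection{The model}

Let $\Omega:=\R\times(0,+\infty)$ and let $D,d,\mu,\nu$ be positive constants. The density $u(t,x)$ on the road and the density $v(t,x,y)$ in the field solve
\begin{equation}\label{sys}
\left\{
\begin{array}{ll}
\partial_t u-Du''=\nu v|_{y=0}-\mu u, & x\in\R,\\
\partial_t v-d\Delta v=f(x,v), & (x,y)\in\Omega,\\
-d\,\partial_y v|_{y=0}=\mu u-\nu v|_{y=0}, & x\in\R.
\end{array}
\right.
\end{equation}
Of the regularity assumed in \cite{thesis} we only use that $f$ is Lipschitz continuous on $\R\times[0,K]$ for every $K>0$. The structural hypotheses are that, for some $M,\ell>0$ and all $x\in\R$,
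\begin{gather}
f(x,0)=0,\qquad f(x,s)<0\quad\text{for } s>M,\label{hyp:M}\\
s\mapsto g(x,s):=f(x,s)/s\quad\text{is strictly decreasing on }(0,+\infty),\label{hyp:KPP}\\
f(x+\ell,\cdot)=f(x,\cdot).\label{hyp:per}
\end{gather}
We set $m(x):=g(x,0):=f_v(x,0)$. Then $g$ is bounded on each $\R\times[0,K]$, and $g(x,\cdot)$ is continuous and strictly decreasing on $[0,+\infty)$. Continuity of $m$ is not needed.

The \emph{generalised principal eigenvalue} $\lambda_1(\Omega)$ is the supremum of the $\lambda\in\R$ for which there is a nonnegative, nonzero pair $(u,v)\in W^{2,3}_{loc}(\R)\times W^{2,3}_{loc}(\ol\Omega)$ with\footnote{In \cite{thesis} the term $f_v(x,0)$ is printed with the opposite sign in the definition of the operator $\mathcal L$. The sign here is that of the linearisation of \eqref{sys}, which is the one used in the proofs there and in \cite{BDR1}.}
\begin{equation}\label{def:lambda}
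\left\{
\begin{array}{ll}
-Du''+\mu u-\nu v|_{y=0}\ge\lambda u & \text{in }\R,\\
-d\Delta v-mv\ge\lambda v & \text{in }\Omega,\\
-d\,\partial_y v|_{y=0}\ge\mu u-\nu v|_{y=0} & \text{in }\R.
\end{array}
\right.
\end{equation}
The corresponding quantity without the road is the periodic principal eigenvalue $\lambda_p$. It is the number for which $-d\psi_p''-m\psi_p=\lambda_p\psi_p$ has a positive $\ell$-periodic solution $\psi_p\in W^{2,3}_{loc}(\R)$.

\begin{definition}
There is \emph{extinction} if every solution with a bounded nonnegative datum tends to $(0,0)$ uniformly as $t\to+\infty$. There is \emph{persistence} if every solution with a bounded, nonnegative, nonzero datum tends locally uniformly to a positive stationary solution.
\end{definition}

As in \cite{BRR}, we take the data continuous. A datum that is only bounded and measurable is covered by restarting the solution at time $1$.

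\subsection{State of the art}

System \eqref{sys} was introduced by Berestycki, Roquejoffre and Rossi \cite{BRR}, who proved persistence for a homogeneous Fisher-KPP reaction. Without the road, Berestycki, Hamel and Roques \cite{BHR} showed that persistence in a periodic medium is equivalent to $\lambda_p<0$. Berestycki, Ducasse and Rossi defined $\lambda_1(\Omega)$ in \cite{BDR1} and showed in \cite{BDR2} that its sign governs the dynamics when the favourable region is bounded. Zhang \cite{Zhang} treated periodic media with $m>0$ and $f(\cdot,1)=0$.

The general periodic case is due to Affili \cite{thesis,affili}. Her proof uses the Harnack inequality and the truncated eigenvalue problems of \cite{BDR1}, and introduces further periodic eigenvalues on strips. It bounds steady states from below by sliding in $x$ and then in $y$. Uniqueness and non-existence follow from two touching arguments, with separate cases according to where the contact point escapes. Uniform extinction is then deduced from \cite{BHR}.

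Closest in spirit to the present paper are some results for a single self-adjoint equation. Rossi and Tough \cite{RT}, building on Nordmann \cite{Nordmann}, show that in dimension at most two a positive bounded steady state exists exactly when the generalised principal eigenvalue is negative, and is then unique, with no periodicity assumption. They also determine what survives in higher dimensions. These results do not cover the coupled system, and the extinction they give is locally uniform.

Our tools are classical. The identity below is the Picone, or ground state, identity, whose use for sublinear equations goes back to Brezis and Oswald \cite{BO}. The logarithmic cutoff is the usual device behind planar Liouville theorems, as in \cite{BCN}. Weighted logarithmic Lyapunov functionals appear for bounded domains in \cite{NSW}, and an entropy method for the purely diffusive road-field model appears in \cite{AC}. The last step of the persistence proof adapts Hirsch's convergence criterion for monotone flows \cite[Chapter 1]{Smith}. What we add is the observation that these tools can be applied directly to the evolution problem \eqref{sys}. No barrier has to be built and no Liouville theorem has to be proved first.

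\subsection{Main results}

We prove the following two theorems of \cite{thesis}.

\begin{theorem}\label{thm:main}
Assume \eqref{hyp:M}--\eqref{hyp:per}.
\begin{enumerate}
\item If $\lambda_1(\Omega)\ge0$, there is extinction.
\item If $\lambda_1(\Omega)<0$, there is persistence. The positive bounded stationary solution is unique, and it is $\ell$-periodic in $x$.
\end{enumerate}
\end{theorem}

The second theorem compares the models with and without the road. We state it in a slightly more precise form.

\begin{theorem}\label{thm:comparison}
Under the same hypotheses, $\min\{\lambda_p,0\}\le\lambda_1(\Omega)\le\lambda_p$. In particular, $\lambda_1(\Omega)<0$ if and only if $\lambda_p<0$.
\end{theorem}

Apart from textbook elliptic theory, we take for granted only the basic facts on the Cauchy problem listed in Proposition \ref{prop:cauchy}.

\subsection{Organisation of the paper}

Section \ref{s:energy} introduces the energy and derives two differential inequalities. Section \ref{s:eigen} expresses $\lambda_1(\Omega)$ through the energy and proves Theorem \ref{thm:comparison}. Section \ref{s:time} proves Theorem \ref{thm:main}.

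\section{The energy and its properties}\label{s:energy}

From now on we replace $u$ by $\mu u/\nu$, both in \eqref{sys} and in \eqref{def:lambda}. The system becomes
\begin{equation}\label{sys2}
\partial_tu-Du''=\mu(v-u),\qquad \partial_tv-d\Delta v=g(x,v)\,v,\qquad -d\,\partial_yv=\nu(u-v).
\end{equation}
In equations and integrals on the road, a function on $\ol\Omega$ stands for its trace on $\{y=0\}$. We write $w=(u,v)$. Products, quotients, logarithms and inequalities of pairs are taken componentwise.

\subsection{The Cauchy problem}

\begin{proposition}\label{prop:cauchy}
\leavevmode
\begin{enumerate}
\item[(a)] Each bounded, continuous datum $w_0\ge0$ generates a unique bounded classical solution $S_tw_0\ge0$ of \eqref{sys2}.
\item[(b)] A bounded subsolution and a bounded supersolution that are ordered at $t=0$ remain ordered. If $w_0\not\equiv0$, the components of $S_tw_0$ are positive on $\R$ and on $\ol\Omega$ for $t>0$.
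\item[(c)] For $t\ge1$, a bounded solution, its time derivative and its space derivatives up to order two are bounded and uniformly H\"older continuous, up to the road.
\end{enumerate}
\end{proposition}

Parts (a) and (b) are Propositions 3.1 and 3.2 of \cite{BRR}. They are written there for $f=f(v)$, but the dependence on $x$ plays no role in the proofs; see also \cite[Section 3.1]{Zhang}. Part (c) consists of the local $L^p$ and Schauder estimates \cite[Chapter IV]{LSU}, applied to the equation for $u$ and to the Robin problem for $v$.

\subsection{Two differential inequalities}

A \emph{test pair} is a compactly supported Lipschitz pair $\Phi=(\phi,\psi)$ on $\R$ and $\ol\Omega$. With $\kappa:=\nu/\mu$, define
\begin{align*}
\langle w,\Phi\rangle&:=\kappa\int_\R u\phi+\int_\Omega v\psi,\\
\E(w,\Phi)&:=\kappa D\int_\R u'\phi'+d\int_\Omega\nabla v\cdot\nabla\psi+\nu\int_\R(u-v)(\phi-\psi).
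\end{align*}
Write $\|\Phi\|^2:=\langle\Phi,\Phi\rangle$ and $\E(\Phi):=\E(\Phi,\Phi)$. For a bounded function $q$ on $\Omega$, let
\[
Q_q(\Phi):=\E(\Phi)-\int_\Omega q\,\psi^2 .
\]
Multiply the first two equations of \eqref{sys2} by $\kappa\phi$ and $\psi$, integrate by parts and use the third. This shows that solutions satisfy
\begin{equation}\label{weak}
\langle\partial_tw,\Phi\rangle+\E(w,\Phi)=\int_\Omega g(x,v)\,v\psi .
\end{equation}

The identity on which everything rests is the following. For a locally Lipschitz pair $w$ and a test pair $Z=(\alpha,\beta)$,
\begin{equation}\label{identity}
\E(wZ)-\E(w,wZ^2)=\kappa D\int_\R u^2|\alpha'|^2+d\int_\Omega v^2|\nabla\beta|^2+\nu\int_\R uv\,(\alpha-\beta)^2 .
\end{equation}
It follows by integrating
\[
|\nabla(v\beta)|^2-\nabla v\cdot\nabla(v\beta^2)=v^2|\nabla\beta|^2,\qquad
(u\alpha-v\beta)^2-(u-v)(u\alpha^2-v\beta^2)=uv(\alpha-\beta)^2,
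\]
and the analogue of the first formula on the road. If $0\le w\le K$, the right-hand side of \eqref{identity} is at most $K^2\E(Z)$. If $w>0$, it is nonnegative, and the choice $Z=\Phi/w$ gives Picone's inequality
\begin{equation}\label{picone}
\E(w,\Phi^2/w)\le\E(\Phi).
\end{equation}

\begin{lemma}\label{lem:ineq}
Let $w$ be a solution of \eqref{sys2} with $0<w\le K$ for $t>0$. For all test pairs $Z,\Phi$ and all $t>0$,
\begin{align}
\frac12\frac{d}{dt}\|wZ\|^2+Q_{g(x,v)}(wZ)&\le K^2\E(Z),\label{upper}\\
\frac{d}{dt}\langle\log w,\Phi^2\rangle+Q_{g(x,v)}(\Phi)&\ge0.\label{lower}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{upper}, test \eqref{weak} with $wZ^2$ and use $\E(w,wZ^2)\ge\E(wZ)-K^2\E(Z)$. For \eqref{lower}, test \eqref{weak} with $\Phi^2/w$ and use \eqref{picone}.
\end{proof}

The right-hand side of \eqref{upper} can be made small because the field is two-dimensional. For $P=(x_P,y_P)\in\ol\Omega$ and $R\ge2$, let
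\[
\eta_{P,R}(X):=\min\Big\{1,\Big(2-\frac{\log|X-P|}{\log R}\Big)^+\Big\}.
\]
This function equals $1$ on $B_R(P)$ and vanishes outside $B_{R^2}(P)$. We regard it as a test pair whose road component is its trace, so the exchange term in $\E(\eta_{P,R})$ is zero. Its gradient has modulus $1/(|X-P|\log R)$ on the annulus $R<|X-P|<R^2$ and vanishes elsewhere. On the road it is therefore at most $1/(\max\{R,|x-x_P|\}\log R)$. Integrating, we obtain
\begin{equation}\label{cutoff}
\E(\eta_{P,R})\le\e_R:=\frac{2\pi d}{\log R}+\frac{4\kappa D}{R\log^2R},\qquad
\|\eta_{P,R}\|^2\le C_R:=\pi R^4+2\kappa R^2 .
\end{equation}
Both bounds are independent of $P$, and $\e_R\to0$ as $R\to+\infty$.

\section{Comparison of the eigenvalues}\label{s:eigen}

\subsection{A variational formula}

For locally Lipschitz $m$, the next formula follows from the results of \cite{BDR1} on truncated domains. We prove it directly, by the standard Allegretto--Piepenbrink argument.

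\begin{proposition}\label{prop:rayleigh}
We have $\lambda_1(\Omega)=\Lambda:=\inf\{Q_m(\Phi):\Phi\text{ a test pair},\ \|\Phi\|=1\}$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\lambda_1(\Omega)\le\Lambda$.} Let $\lambda$ and $w=(u,v)$ be admissible in \eqref{def:lambda}. The pair $w$ is of class $C^1$, and we check that it is positive. If $v\equiv0$, the boundary inequality gives $u\equiv0$, which is excluded. Hence $v>0$ in $\Omega$ by the strong maximum principle. At a zero of $v$ on the road, Hopf's lemma would give $0>-d\,\partial_yv\ge\nu u$, so there is none. Finally $-Du''+(\mu-\lambda)u\ge\mu v>0$ yields $u>0$.

We may now test the inequalities with $\Phi^2/w\ge0$, as in \eqref{weak}. By \eqref{picone},
\[
\E(\Phi)\ge\E(w,\Phi^2/w)\ge\int_\Omega m\psi^2+\lambda\|\Phi\|^2 .
\]
Thus $\lambda\le\Lambda$.

\emph{Step 2: $\lambda_1(\Omega)\ge\Lambda$.} Note that $\Lambda\ge-\|m\|_\infty$, and let $\lambda<\Lambda$. The form $Q_m-\lambda\|\cdot\|^2$ is continuous on $H:=H^1(\R)\times H^1(\Omega)$, in which test pairs are dense. It dominates both $(\Lambda-\lambda)\|\cdot\|^2$ and $\E-C\|\cdot\|^2$ for some $C$, so it is coercive. Fix a nonnegative, nonzero $F\in C_c^\infty(\Omega)$. The functional
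\[
Q_m(\Phi)-\lambda\|\Phi\|^2-2\int_\Omega F\psi
\]
has a minimiser $(u,v)$ in $H$. Replacing $\Phi$ by $|\Phi|$ does not increase the functional, so we may take $(u,v)\ge0$. The Euler--Lagrange equations are
\[
-Du''+\mu(u-v)=\lambda u,\qquad -d\Delta v=(m+\lambda)v+F,\qquad -d\,\partial_yv+\nu v=\nu u,
\]
and in particular $v\not\equiv0$. By the Sobolev embeddings, $u$, $v$ and the trace of $v$ lie in $L^2\cap L^3$. The first equation then gives $u\in H^2(\R)\cap W^{2,3}(\R)$. Elliptic regularity for the Robin problem \cite[Chapter 2]{Grisvard} gives $v\in W^{2,3}_{loc}(\ol\Omega)$. Hence $\lambda$ is admissible in \eqref{def:lambda}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comparison}}

View $\psi_p$ as a function on $\ol\Omega$ independent of $y$. The pointwise formula used for \eqref{identity} and an integration by parts in $x$ give, for every test pair $\Phi=(\phi,\psi)$,
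\begin{equation}\label{field}
\int_\Omega\big(d|\nabla\psi|^2-m\psi^2\big)=\lambda_p\int_\Omega\psi^2+d\int_\Omega\psi_p^2\,|\nabla(\psi/\psi_p)|^2 .
\end{equation}
The other terms of $Q_m(\Phi)$ are nonnegative, so $Q_m(\Phi)\ge\min\{\lambda_p,0\}\|\Phi\|^2$. By Proposition \ref{prop:rayleigh}, this is the lower bound.

For the upper bound take $\Phi=(0,\psi_p\eta_{P,R})$ with $P=(0,R^2)$. Both components vanish on the road, so \eqref{field} gives
\[
Q_m(\Phi)\le\lambda_p\|\Phi\|^2+\e_R\max\psi_p^2,\qquad\text{while}\qquad \|\Phi\|^2\ge\pi R^2\min\psi_p^2 .
\]
Dividing by $\|\Phi\|^2$ and letting $R\to+\infty$, we get $\lambda_1(\Omega)\le\lambda_p$.\qed

\section{Large time behaviour}\label{s:time}

Fix any $K>M$. The constant pair $(K,K)$ is a supersolution of \eqref{sys2}. By Proposition \ref{prop:cauchy}, the solution
\[
\ol w(t)=(\ol u(t),\ol v(t)):=S_t(K,K)
\]
is positive, nonincreasing in $t$, and lies above every solution with datum in $[0,K]$. It is $\ell$-periodic in $x$ by uniqueness. By part (c) of the proposition, it converges locally uniformly to a stationary solution $W=(U,V)$. This limit is periodic in $x$ and satisfies $0\le W\le K$.

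\subsection{Persistence}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2]
Assume that $\lambda_1(\Omega)<0$.

\emph{Step 1: $W$ is positive.} Since $\ol w$ is nonincreasing in $t$, inequality \eqref{lower} gives
\[
Q_{g(x,\ol v(t))}(\Phi)\ge0\quad\text{for every test pair $\Phi$ and every } t>0 .
\]
If $V\equiv0$, dominated convergence yields $Q_m\ge0$, contrary to Proposition \ref{prop:rayleigh}. Hence $W\not\equiv0$, and $W=S_1W>0$.

\emph{Step 2: reduction to a small datum.} Let $w$ be a solution with a nonzero datum in $[0,K]$. Choose a continuous, nonzero $\chi\ge0$ with compact support in $\Omega$, such that $\chi<\min\{v(1),V\}$ on that support. Set $z:=(0,\chi)$ and $\ul w(t)=(\ul u(t),\ul v(t)):=S_tz$. For $t>0$, comparison gives
\[
0<\ul w(t)\le W,\qquad \ul w(t)\le w(t+1)\le\ol w(t+1).
\]
To prove that $w(t)\to W$ locally uniformly, it is thus enough to prove it for $\ul w$.

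\emph{Step 3: convergence along a sequence of times.} Let $n\ge2$ and $\eta:=\eta_{0,n}$. Inequality \eqref{upper} for the stationary solution $W$ gives $Q_{g(x,V)}(W\eta)\le K^2\e_n$. Inequality \eqref{lower} for $\ul w$, with $\Phi=W\eta$, then gives
\begin{equation}\label{entropy}
\frac{d}{dt}\langle\log\ul w,W^2\eta^2\rangle\ge\int_\Omega\big(g(x,\ul v)-g(x,V)\big)V^2\eta^2-K^2\e_n .
\end{equation}
The function being differentiated is bounded above, because $\ul w\le K$. So its derivative is at most $1/n$ at some time $t_n\ge n$. The integrand in \eqref{entropy} is nonnegative, since $\ul v\le V$. Therefore
\[
\int_{\Omega\cap B_n(0)}\big(g(x,\ul v(t_n))-g(x,V)\big)V^2\le K^2\e_n+\frac1n\longrightarrow0 .
\]
By Proposition \ref{prop:cauchy}(c), a subsequence of $\ul v(t_n)$, not relabelled, converges in $C^1_{loc}(\ol\Omega)$ to some $v_*$ with $0\le v_*\le V$. Fatou's lemma gives $g(x,v_*)=g(x,V)$ almost everywhere, so $v_*=V$ by \eqref{hyp:KPP}. The exchange condition reads $u=v-\frac d\nu\partial_yv$, so the road components converge as well. Thus $\ul w(t_n)\to W$ locally uniformly.

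\emph{Step 4: convergence for all times.} Consider the set
\[
J:=\{t>0:\ S_tz\ge z\}.
\]
For large $n$ we have $\ul v(t_n)>\chi$ on the support of $\chi$. By compactness of the support, this remains true at nearby times. Hence $J$ contains an interval $[a,b]$ with $a<b$. Moreover $J$ is closed under addition, because $S_{s+t}z=S_sS_tz\ge S_sz\ge z$ for $s,t\in J$. It therefore contains $[ka,kb]$ for every integer $k\ge1$, and so it contains a half-line $[t_*,+\infty)$. For $t\ge t_n+t_*$ we obtain
\[
W\ge\ul w(t)=S_{t_n}S_{t-t_n}z\ge S_{t_n}z=\ul w(t_n).
\]
By Step 3, $\ul w(t)\to W$ locally uniformly.

\emph{Step 5: uniqueness.} We have shown that $W$ attracts every solution with a nonzero datum in $[0,K]$. In particular, $W$ is the only positive stationary solution bounded by $K$. Since $K>M$ is arbitrary, there is exactly one positive bounded stationary solution. It is periodic in $x$ and attracts all solutions with bounded, nonnegative, nonzero data.
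\end{proof}

\subsection{Extinction}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 1]
Assume that $\lambda_1(\Omega)\ge0$, so that $Q_m\ge0$ by Proposition \ref{prop:rayleigh}. As $K$ is arbitrary, it suffices to show that $\ol w(t)\to0$ uniformly.

\emph{Step 1: decay of local integrals.} The function $h(x,s):=\big(m(x)-g(x,s)\big)s^2$ is nonnegative and increasing in $s$. For $\eta=\eta_{P,R}$ we have
\[
Q_{g(x,\ol v)}(\ol w\eta)=Q_m(\ol w\eta)+\int_\Omega h(x,\ol v)\,\eta^2\ge\int_{\Omega\cap B_1(P)}h(x,\ol v).
\]
Insert this in \eqref{upper} with $Z=\eta$ and integrate over $t\in(1,T)$. Since $\ol v$ is nonincreasing in $t$, the bounds \eqref{cutoff} give
\[
\int_{\Omega\cap B_1(P)}h(x,\ol v(T))\le\frac{K^2C_R}{2(T-1)}+K^2\e_R\qquad\text{for all }P\in\ol\Omega .
\]
Letting $T\to+\infty$ and then $R\to+\infty$, we find
\begin{equation}\label{decay}
\lim_{T\to+\infty}\ \sup_{P\in\ol\Omega}\ \int_{\Omega\cap B_1(P)}h(x,\ol v(T))=0 .
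\end{equation}

\emph{Step 2: uniform decay.} Fix $\delta>0$. By \eqref{hyp:KPP} and \eqref{hyp:per},
\begin{equation}\label{gap}
h(x,s)\ge c_\delta:=\delta^2\min_{\xi\in[0,\ell]}\big(g(\xi,\delta/2)-g(\xi,\delta)\big)>0\qquad\text{for }x\in\R,\ s\ge\delta .
\end{equation}
Let $L$ bound $|\nabla\ol v|$ for $t\ge1$, and put $\rho:=\min\{1,\delta/L\}$. If $\ol v(T,P)\ge2\delta$ for some $T\ge1$ and $P\in\ol\Omega$, then $\ol v(T)\ge\delta$ on $\Omega\cap B_\rho(P)$. The integral in \eqref{decay} is then at least $c_\delta\pi\rho^2/2$, which is impossible for large $T$. Hence $\ol v(t)\to0$ uniformly.

Finally, the maximum principle for the first equation of \eqref{sys2} gives
\[
\ol u(t)\le\sup_{\ol\Omega}\ol v(T)+Ke^{-\mu(t-T)}\qquad\text{for }t\ge T,
\]
so $\ol u(t)\to0$ uniformly as well.
\end{proof}

\begin{remark}
In the proof of Theorem \ref{thm:main}, periodicity served only to make $W$ periodic and to obtain \eqref{gap}. Let $f(x,y,s)$ be any reaction that is Lipschitz on each $\ol\Omega\times[0,K]$ and satisfies \eqref{hyp:M} and \eqref{hyp:KPP} at every point. If $\lambda_1(\Omega)<0$, the same proof gives persistence and uniqueness. If $\lambda_1(\Omega)\ge0$, then \eqref{decay} forces $W\equiv0$, so all bounded nonnegative solutions tend to zero locally uniformly. This convergence is uniform whenever $\inf_\Omega\big(m-g(\cdot,s)\big)>0$ for each $s>0$.
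\end{remark}

\end{document}
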